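\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\allowdisplaybreaks[1]

\title[The fundamental gap of simplices]{The Regular Simplex Does Not Minimize the Fundamental Gap in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Rowlett proved that the equilateral triangle has the smallest
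Dirichlet fundamental gap among triangles of unit diameter, and they
conjectured that the regular simplex is the minimizer in every dimension.
We disprove the conjecture for all $n\ge2000$. The gap of the regular
$n$-simplex has order $n^2$, whereas a join of two regular simplices has a
gap of order $n^{3/2}$. We also settle their question about simplices that
collapse in several directions at once. In every dimension, a simplex of
unit diameter has gap at least $2\lambda_1^{1/6}$, so the gap diverges under
any degeneration and a minimizing simplex exists. The proofs combine a flux
identity for the ground state with a shear estimate and a transverse
estimate for sectional means. Finally, we show that the exponent $1/6$
cannot be raised beyond $1/2$ when $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex domain of diameter $D$, and let
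$\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$ be the eigenvalues of
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\]
The fundamental gap and its scale-invariant version are
\[
\gamma(\Omega)=\lambda_2(\Omega)-\lambda_1(\Omega),
\qquad \xi(\Omega)=D^2\gamma(\Omega).
\]
If $\phi_\Omega>0$ is the first eigenfunction with unit $L^2$ norm, then
\[
\gamma(\Omega)=\inf\left\{
\frac{\int_\Omega|\nabla f|^2\phi_\Omega^2}{\int_\Omega f^2\phi_\Omega^2}:
f\not\equiv0,\ \int_\Omega f\phi_\Omega^2=0\right\}.
\]
A lower bound for the gap is therefore a Poincar\'e inequality for the
measure $\phi_\Omega^2\,dx$, which is log-concave by a theorem of Brascamp
and Lieb \cite{BL76}.

Singer, Wong, Yau and Yau \cite{SWYY85} proved that $\xi(\Omega)\ge\pi^2/4$.
The optimal inequality
\begin{equation}\label{eq:AC}
\xi(\Omega)\ge3\pi^2
\end{equation}
is due to Andrews and Clutterbuck \cite{AC11}, and Amato, Bucur and
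Fragal\`a \cite{ABF24} added a remainder depending on the width. The
constant in \eqref{eq:AC} is approached by thin boxes.

Simplices behave differently. Lu and Rowlett \cite{LR13} proved that the gap
grows at least like $h^{-4/3}$ when a simplex of height $h$ flattens onto a
fixed $(n-1)$-dimensional base. They also proved that $\xi\ge64\pi^2/9$ for
all triangles, with equality only for the equilateral one, as predicted by
Antunes and Freitas \cite{AF08}. They left two problems for $n\ge3$. The
first is their conjecture that the regular simplex uniquely minimizes $\xi$
among $n$-simplices. The second is whether $\xi$ can stay bounded when
several directions collapse simultaneously. Without an answer to the second
problem, it is not even clear that a minimizer exists.

Write $\Sigma_n$ for the regular $n$-simplex with unit edges. Our first
result disproves the conjecture.

\begin{theorem}\label{thm:main}
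For every $n\ge1$,
\begin{equation}\label{eq:regular}
2n(n+1)\le\xi(\Sigma_n)\le18(n+1)^2.
\end{equation}
There are $n$-simplices $T_n$, $n\ge3$, such that
\begin{equation}\label{eq:join-order}
13\le\liminf_{n\to\infty}\frac{\xi(T_n)}{n^{3/2}}
\le\limsup_{n\to\infty}\frac{\xi(T_n)}{n^{3/2}}\le30,
\end{equation}
and $\xi(T_n)<\xi(\Sigma_n)$ for every $n\ge2000$.
\end{theorem}

The vertices of $T_n$ form two groups of nearly equal size. Edges between
the groups have length $1$, and edges within a group have length at most
$1/\sqrt2$. Our second result answers the question about collapse in all
dimensions.

\begin{theorem}\label{thm:collapse}
Let $T$ be an $n$-simplex with diameter $D$ and inradius $r$. Then
\[
\xi(T)\ge2\bigl(\lambda_1(T)D^2\bigr)^{1/6}
\ge\max\bigl\{2(D/r)^{1/3},\sqrt n\bigr\}.
\]
In particular, $\xi\to\infty$ along every degenerating sequence of
$n$-simplices, and $\xi$ attains its minimum among $n$-simplices.
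\end{theorem}

\begin{remark}
We have not tried to optimize the number $2000$, and we do not decide
whether $\Sigma_n$ is a minimizer for $3\le n<2000$. The two theorems place
the minimum of $\xi$ between $n^{1/2}$ and a multiple of $n^{3/2}$. Its exact
order remains open. Appendix~\ref{sec:app} shows that for $n\ge3$ the best
exponent of $\lambda_1D^2$ in Theorem~\ref{thm:collapse} lies in $[1/6,1/2]$.
\end{remark}

The lower bound for $\lambda_2$ in Proposition~\ref{prop:transverse} is
adapted from the work of Li, Sun and Wang \cite{LSW26} on
Neumann eigenvalues of planar convex domains. They pair a test function with
a flux built from its sectional means, exploit second derivatives whose sign
is fixed by convexity, and bound the shear caused by the motion of the
sections, absorbing the fluctuation by a transverse estimate. In
our version, the sectional means are taken against the
ground states of the sections. The general lower bound resembles their argument in that the Hessian of
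$-\log\phi_T$ supplies both a flux and signed second derivatives.

Several other ingredients have precedents. The flux is a form of the Rellich
identity centered at a vertex, which Christianson \cite{Chr19} used to study
Neumann data on simplices. Applying the Poincar\'e inequality to the
derivatives of an eigenfunction, as in \eqref{eq:Klartag}, follows Klartag
\cite{Kla23}. The accompanying symmetry argument follows Barthe and Klartag
\cite{BK20}. The general bound of \cite{Kla23} would also give the lower
estimate in \eqref{eq:regular} up to a logarithm and an unspecified
constant. Trial functions built from sectional ground states are standard for
thin domains; see \cite{FS09}.

Section~\ref{sec:prelim} introduces an approximation by potentials and
collects bounds for the regular simplex. In Section~\ref{sec:flux} we prove
the shear estimate, the flux inequality and the transverse estimate. Both
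theorems are deduced in Section~\ref{sec:proof}, and the appendix computes
the gap of collapsing joins.

\medskip
\textbf{AI disclosure.} This paper was written by an AI model. None of the
proofs relies on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N=n+1$, and $T$ is an open $n$-simplex with vertices
$v_0,\dots,v_n$ and barycentric coordinates $\beta_0,\dots,\beta_n$. We put
$\nu_i=\nabla\beta_i/|\nabla\beta_i|$. Evaluating $\sum_i\beta_i=1$ at the
incenter gives
\begin{equation}\label{eq:inradius}
\sum_i|\nabla\beta_i|=\frac1r.
\end{equation}
For $z\in\overline T$, define
\begin{equation}\label{eq:sigma}
\sigma_T(z)^2=\int\Bigl((x-z)\cdot\nabla\phi_T+\frac n2\phi_T\Bigr)^2,
\qquad
\varrho_T(z)^8=\int|x-z|^8\phi_T^2.
\end{equation}
The number $\sigma_T(z)$ is the speed in $L^2$ at which the ground state
moves when $T$ is dilated about $z$. It is scale invariant, and we call it
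the \emph{shear}.

\subsection{Soft walls}

To avoid the singularities of $\log\phi_T$ on $\partial T$, we replace the
boundary condition by a convex potential. For $M>0$, set
\[
U(s)=\max\{-s,0\}^8,\qquad V=M\sum_iU(\beta_i).
\]
Then $U'\le0$, $sU'=8U$ and $U'^2=\frac87UU''$. For $z\in\overline T$ it
follows that
\begin{equation}\label{eq:radialV}
(x-z)\cdot\nabla V=8V+M\sum_i\beta_i(z)|U'(\beta_i)|\ge0.
\end{equation}

Let $\lambda$, $\gamma$ and $\phi$ denote the first eigenvalue, the gap and
the positive normalized ground state of $-\Delta+V$ on $\R^n$. Define
$\sigma(z)$ and $\varrho(z)$ by \eqref{eq:sigma} with $\phi$ in place of
$\phi_T$. These objects depend on $M$, which we suppress. We write
\[
\E g=\int_{\R^n}g\,\phi^2,\qquad \psi=\log\phi,\qquad
H=-D^2\psi,\qquad \Lc=\Delta+2\nabla\psi\cdot\nabla.
\]
Since $V$ is convex, $H\ge0$ by \cite{BL76}. We have
$\E[g_1\Lc g_2]=-\E[\nabla g_1\cdot\nabla g_2]$ and
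\begin{equation}\label{eq:Poincare}
\gamma\bigl(\E g^2-(\E g)^2\bigr)\le\E|\nabla g|^2.
\end{equation}
The eigenvalue equation reads
\begin{equation}\label{eq:Riccati}
\Delta\psi+|\nabla\psi|^2=V-\lambda.
\end{equation}
Differentiating it once and twice, we obtain
\begin{equation}\label{eq:H}
\dv(\phi^2H)=-\phi^2\nabla V,\qquad \Lc H=2H^2-D^2V.
\end{equation}

No boundary terms arise at infinity in what follows. Indeed, $V$ is of class
$C^7$ and its derivatives grow polynomially. Harnack's inequality and
Schauder estimates on balls of radius $(1+|x|)^{-4}$ show that the
derivatives of $\psi$ of orders one to four grow polynomially. Every
eigenfunction $u$ decays exponentially, and by the same estimates so do its
derivatives up to order four. Hence $\phi\,D^k(u/\phi)$ decays faster than
any power for $k\le3$.

\begin{lemma}\label{lem:limit}
As $M\to\infty$,
\[
\lambda\to\lambda_1(T),\quad \gamma\to\gamma(T),\quad \E V\to0,\quad
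\sigma(z)\to\sigma_T(z),\quad \varrho(z)\to\varrho_T(z).
\]
Any sequence of normalized second eigenfunctions has a subsequence
converging in $L^2(\R^n)$ and in $C^1_{\rm loc}(T)$ to a normalized second
Dirichlet eigenfunction of $T$.
\end{lemma}

\begin{proof}
By the min-max principle, the $k$-th eigenvalue of $-\Delta+V$ is at most
$\lambda_k(T)$. We have $V\ge c_TM\dist(x,T)^8$ for some $c_T>0$. Thus a
sequence with bounded norm and bounded energy has a subsequence converging
in $L^2$, and weakly in $H^1$, to an element of $H_0^1(T)$. Applied to
orthonormal eigenfunctions, this gives convergence of the eigenvalues and
subsequential convergence of the eigenfunctions. Since $V=0$ in $T$, interior
estimates give convergence in $C^1_{\rm loc}(T)$. Next,
\[
\int|\nabla\phi|^2+\E V\le\lambda_1(T)\le\liminf_{M\to\infty}\int|\nabla\phi|^2,
\]
so $\E V\to0$ and $\phi\to\phi_T$ in $H^1$. In particular
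$\E\dist(x,T)^8\to0$, and the moments of $\phi^2$ up to order eight converge.
Finally,
\[
\int|x-z|^2|\nabla\phi|^2=\E\bigl[|x-z|^2(\lambda-V)\bigr]+n,
\]
and the same identity holds for $\phi_T$ without $V$. Hence the upper limit
of the left side is at most $\int|x-z|^2|\nabla\phi_T|^2$. Therefore
$|x-z|\nabla\phi$ converges strongly in $L^2$, and $\sigma(z)\to\sigma_T(z)$.
\end{proof}

\subsection{Bounds for the regular simplex}

We place the centroid of $\Sigma_n$ at the origin and put
$L_n=\lambda_1(\Sigma_n)$. In this position,
\[
\nabla\beta_i\cdot\nabla\beta_j=2\Bigl(\delta_{ij}-\frac1N\Bigr),\qquad
|x|^2=\frac12\sum_i\Bigl(\beta_i-\frac1N\Bigr)^2,\qquad
|v_i|^2=\frac n{2N}.
\]
The symmetry group of $\Sigma_n$ acts irreducibly on $\R^n$, so
\begin{equation}\label{eq:isotropy}
\int(e\cdot\nabla\phi_{\Sigma_n})^2=\frac{L_n}n|e|^2,\qquad e\in\R^n.
\end{equation}

\begin{lemma}\label{lem:regular}
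The sequence $L_n$ is nondecreasing, and
\begin{equation}\label{eq:Ln}
2n^2N\le L_n\le\tfrac12n(3n+1)(3n+2)\le\tfrac92\bigl(n+\tfrac13\bigr)^3.
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\int|x|^2\phi_{\Sigma_n}^2\le\frac1{2N},\qquad
\varrho_{\Sigma_n}(0)^2\le\frac{7.1}N.
\end{equation}
\end{lemma}

\begin{proof}
Sections of $\Sigma_{n+1}$ parallel to a facet are smaller copies of
$\Sigma_n$, which gives the monotonicity.

For the upper bound, use the trial function $\prod_i\beta_i$. Its square is
proportional to the Dirichlet density with all parameters equal to $3$. With
$C=(3N-1)(3N-2)$, the means of $\beta_i^{-2}$ and of $(\beta_i\beta_j)^{-1}$,
$i\ne j$, for this density are $C/2$ and $C/4$. The Rayleigh quotient is the
mean of $2\sum_i\beta_i^{-2}-\frac2N(\sum_i\beta_i^{-1})^2$, which equals
$nC/2$.

For the lower bound, write $\varphi=\phi_{\Sigma_n}$ and let
$d=\beta_0/|\nabla\beta_0|$. Expanding
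$\int(\partial_{\nu_0}\varphi-\varphi/d+a\varphi)^2\ge0$ and choosing
$a=\int\varphi^2/d$ gives
\[
\int(\partial_{\nu_0}\varphi)^2\ge\Bigl(\int\frac{\varphi^2}d\Bigr)^2
\ge\Bigl(\int d\,\varphi^2\Bigr)^{-2}=N^2|\nabla\beta_0|^2=2nN.
\]
Here we used Jensen's inequality and $\int\beta_0\varphi^2=1/N$. Now apply
\eqref{eq:isotropy}.

Under $\varphi^2\,dx$, each $\beta_i$ is a nonnegative random variable with a
log-concave density \cite{BL76}. For such a variable, the $k$-th moment is at
most $k!$ times the $k$-th power of the mean \cite{BMP63}. The case $k=2$
shows that $\beta_i$ has variance at most $N^{-2}$, which is the first bound
in \eqref{eq:moments}. Since $|x|^2\le\frac12\sum_i\beta_i^2$, the case $k=8$
and Minkowski's inequality give
$\varrho_{\Sigma_n}(0)^2\le(8!)^{1/4}/(2N)<7.1/N$.
\end{proof}

\section{Flux inequalities}\label{sec:flux}

\subsection{The shear estimate}

The trivial bound for $\sigma_T(z)^2$ is of order $\lambda_1(T)D^2$. Both
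theorems depend on lowering the exponent to $2/3$.

\begin{lemma}\label{lem:shear}
For every $z\in\overline T$,
\begin{equation}\label{eq:shear}
\sigma_T(z)^3\le4\sqrt2\,\lambda_1(T)\,\varrho_T(z)^2.
\end{equation}
Moreover, for every $M$ and with $Y=x-z$,
\begin{equation}\label{eq:HYY}
\E\ip{HY}Y=2\sigma(z)^2-\frac n2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=Y\cdot\nabla\psi+n/2$ and $\sigma=\sigma(z)$. Then
$\dv(\phi^2Y)=2\zeta\phi^2$, so
\begin{equation}\label{eq:zeta}
\E\zeta=0,\qquad \E\zeta^2=\sigma^2,\qquad \E[Y\cdot\nabla\zeta]=-2\sigma^2.
\end{equation}
Since $Y\cdot\nabla\zeta=\zeta-n/2-\ip{HY}Y$, we obtain \eqref{eq:HYY}. In
particular, $\sigma>0$.

Applying $Y\cdot\nabla+2$ to \eqref{eq:Riccati} and using
\eqref{eq:radialV}, we find
\[
\Lc\zeta=Y\cdot\nabla V+2V-2\lambda\ge-2\lambda.
\]
Define $G$ by $G(-\infty)=0$ and $G'(s)=(1+|s|/\sigma)^{-3/2}$. Then
$0\le G\le4\sigma$, and
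\[
\E\bigl[G'(\zeta)|\nabla\zeta|^2\bigr]=-\E[G(\zeta)\Lc\zeta]\le8\lambda\sigma.
\]
H\"older's inequality gives
\[
\E\frac{|Y|^2}{G'(\zeta)}
\le\varrho(z)^2\bigl(\E(1+|\zeta|/\sigma)^2\bigr)^{3/4}
\le2\sqrt2\,\varrho(z)^2.
\]
By the last identity in \eqref{eq:zeta} and the Cauchy--Schwarz inequality,
$4\sigma^4$ is at most the product of these two bounds. Thus
$\sigma^3\le4\sqrt2\,\lambda\varrho(z)^2$, and Lemma~\ref{lem:limit} yields
\eqref{eq:shear}.
\end{proof}

\subsection{The flux identity}

Let $u$ be a normalized second eigenfunction of $-\Delta+V$, and put
\[
f=\frac u\phi,\qquad X=\nabla f,\qquad S=D^2f,\qquad \bar X=\E X.
\]
Then $-\Lc f=\gamma f$ and $\E|X|^2=\gamma$. We first bound two nonnegative
quantities in terms of $\bar X$. The second of them measures how far $X$ is
from being tangent to the facets.

\begin{lemma}\label{lem:curvature}
We have
\begin{equation}\label{eq:curvature}
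\E\tr(SHS)+\frac12\,\E\ip{D^2V\,X}X\le\frac{\gamma^2}4|\bar X|^2.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the equation for $f$ gives
\begin{equation}\label{eq:X}
-\Lc X+2HX=\gamma X.
\end{equation}
Taking the mean, we get $\E[HX]=\gamma\bar X/2$, and hence
\begin{equation}\label{eq:HX}
\E|HX|^2\ge\frac{\gamma^2}4|\bar X|^2.
\end{equation}
Pairing \eqref{eq:X} with $X$ gives
$\gamma\E|X|^2=\E|S|^2+2\E\ip{HX}X$. By \eqref{eq:Poincare} for each component
of $X$, we have $\E|S|^2\ge\gamma(\E|X|^2-|\bar X|^2)$. Therefore
\begin{equation}\label{eq:Klartag}
\E\ip{HX}X\le\frac\gamma2|\bar X|^2.
\end{equation}
We now pair \eqref{eq:X} with $HX$. Integration by parts gives
\[
-\E\ip{\Lc X}{HX}=\E\tr(SHS)+\sum_k\E\ip{(\partial_kH)X}{\partial_kX}.
\]
Since $2\ip{(\partial_kH)X}{\partial_kX}
=\partial_k\ip{(\partial_kH)X}X-\ip{(\partial_k^2H)X}X$, the last sum equals
$-\frac12\E\ip{(\Lc H)X}X$. Inserting \eqref{eq:H}, we arrive at
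\[
\gamma\,\E\ip{HX}X=\E\tr(SHS)+\E|HX|^2+\frac12\,\E\ip{D^2V\,X}X.
\]
Together with \eqref{eq:HX} and \eqref{eq:Klartag}, this proves
\eqref{eq:curvature}.
\end{proof}

The flux attached to the vertex $v_i$ is the field $\phi^2HY$ with
$Y=x-v_i$. By \eqref{eq:H}, \eqref{eq:Riccati} and \eqref{eq:radialV},
\[
\dv(\phi^2HY)=\phi^2(\tr H-Y\cdot\nabla V)
=\phi^2\bigl(\lambda+|\nabla\psi|^2-9V-M|U'(\beta_i)|\bigr).
\]
Thus, for bounded locally Lipschitz $g$ with $\E|\nabla g|^2<\infty$,
\begin{equation}\label{eq:flux}
\E\bigl[(\lambda+|\nabla\psi|^2)g\bigr]
=-\E\ip{HY}{\nabla g}+\E\bigl[(9V+M|U'(\beta_i)|)g\bigr].
\end{equation}
As $M\to\infty$, this field carries the density $\lambda\phi^2+|\nabla\phi|^2$
across the sections $\{\beta_i=t\}$ to the facet opposite $v_i$. We test it
against the component of $X$ normal to that facet.

\begin{proposition}\label{prop:flux}
There is a unit vector $e$ such that
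\begin{equation}\label{eq:flux-ineq}
\sqrt2\,\lambda_1(T)\,|e\cdot\nu_i|\le\gamma(T)\,\sigma_T(v_i),
\qquad i=0,\dots,n.
\end{equation}
If $T$ is regular, one may take $e=\nu_0$.
\end{proposition}

\begin{proof}
Let $M\to\infty$ along a sequence, with any choice of $u$ for each $M$. Put
$X_i=\nu_i\cdot X$, and apply \eqref{eq:flux} with
\[
g=\min\{|X_i|,\kappa\},\qquad \kappa=(\E V)^{-1/2}.
\]
We estimate the three terms on the right. Almost everywhere,
$\ip{H\nabla g}{\nabla g}\le\ip{HS\nu_i}{S\nu_i}\le\tr(SHS)$. Hence
\eqref{eq:HYY} and \eqref{eq:curvature} give
\[
|\E\ip{HY}{\nabla g}|\le\frac1{\sqrt2}\,\sigma(v_i)\,\gamma\,|\bar X|.
\]
Next, $\E[Vg]\le(\E V)^{1/2}\to0$. Finally,
\[
\ip{D^2V\,X}X=M\sum_jU''(\beta_j)|\nabla\beta_j|^2X_j^2,
\]
and the mean of this expression is bounded by \eqref{eq:curvature}, because
$|\bar X|^2\le\gamma$. Using $U'^2=\frac87UU''$, we obtain
\[
\E\bigl[M|U'(\beta_i)|\,g\bigr]
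\le\Bigl(\frac87\,\E V\Bigr)^{1/2}
\bigl(\E[MU''(\beta_i)X_i^2]\bigr)^{1/2}\longrightarrow0.
\]
Since $|X_i|\le g+X_i^2/\kappa$ and $\kappa\to\infty$, we conclude that
\begin{equation}\label{eq:L1}
\sqrt2\,\lambda\,\E|X_i|\le\gamma\,\sigma(v_i)\,|\bar X|+o(1).
\end{equation}

By Lemma~\ref{lem:limit}, every subsequence has a further subsequence along
which $f$ converges in $C^1_{\rm loc}(T)$ to a nonconstant function. Thus
$\liminf\E|X|>0$. The vectors $\nu_i$ span $\R^n$, so \eqref{eq:L1} forces
$\liminf|\bar X|>0$. Divide \eqref{eq:L1} by $|\bar X|$ and use
$|\bar X\cdot\nu_i|\le\E|X_i|$. Then \eqref{eq:flux-ineq} holds for every
limit point $e$ of $\bar X/|\bar X|$.

If $T$ is regular, the linear map $u\mapsto\E\nabla(u/\phi)$ on the second
eigenspace commutes with the symmetry group. We have just seen that it is
nonzero for large $M$, so it is onto $\R^n$ by irreducibility. We may
therefore choose $u$ so that $\bar X$ is a positive multiple of $\nu_0$.
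\end{proof}

\subsection{The transverse estimate}

Let $A\subset\R^p$ and $B\subset\R^q$ be open simplices containing the
origin, where $p,q\ge1$ and $p+q=n-1$. For $\ell>0$, their join
\begin{equation}\label{eq:join}
T=\{(\ell t,y',y''):0<t<1,\ y'\in(1-t)A,\ y''\in tB\}
\end{equation}
is an $n$-simplex whose sections are the products $(1-t)A\times tB$.

\begin{proposition}\label{prop:transverse}
Suppose that $\lambda_1(A)=\lambda_1(B)=\Lambda$ and
$0<\Gamma\le\min\{\gamma(A),\gamma(B),8\Lambda\}$. Let
$\sigma=\max\{\sigma_A(0),\sigma_B(0)\}$, and put
\[
K=\Lambda\ell^2,\qquad J=\Gamma\ell^2,\qquad
\theta=1+\frac{16\sigma^2}J,\qquad R=8\sigma^2+30\sigma+42.
\]
Then the simplex \eqref{eq:join} satisfies
\begin{align}
\sqrt{96K}&\le\ell^2\lambda_1(T)-8K\le\sqrt{96K}+R,\label{eq:join1}\\
\min\Bigl\{3\sqrt{96K/\theta},\frac J2\Bigr\}
&\le\ell^2\lambda_2(T)-8K\le3\sqrt{96K}+R.\label{eq:join2}
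\end{align}
\end{proposition}

\begin{proof}
We regard a function on $T$, extended by zero, as a map from $t\in(0,1)$ to
$L^2(\R^{n-1})$. Norms and inner products refer to this space. The section at
$t$ has first eigenvalue $\Lambda\omega(t)$ and gap at least $\Gamma$, where
\[
\omega(t)=\frac1{(1-t)^2}+\frac1{t^2}=\frac{8(1+s^2)}{(1-s^2)^2},
\qquad s=2t-1.
\]
Note that
\begin{equation}\label{eq:omega}
24s^2\le\omega-8\le\frac{24s^2}{(1-s^2)^2}.
\end{equation}
The normalized ground state of the section is
\[
\chi(t)=(1-t)^{-p/2}t^{-q/2}\,
\phi_A\Bigl(\frac{y'}{1-t}\Bigr)\phi_B\Bigl(\frac{y''}t\Bigr).
\]
The derivative in $t$ of each normalized factor is orthogonal to that factor.
Hence
\begin{equation}\label{eq:chi}
\ip{\partial_t\chi}\chi=0,\qquad
\norm{\partial_t\chi}^2=\frac{\sigma_A(0)^2}{(1-t)^2}+\frac{\sigma_B(0)^2}{t^2}
\le\sigma^2\omega.
\end{equation}
The numbers $\ell^2\lambda_k(T)$ are the min-max values of
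\[
\mathcal Q(u)=\int_0^1\bigl(\norm{\partial_tu}^2+\ell^2\norm{\nabla_yu}^2\bigr)\,dt
\]
relative to $\int_0^1\norm u^2\,dt$.

\emph{Upper bounds.} Put $K'=K+\sigma^2$. By \eqref{eq:chi},
\[
\mathcal Q(m\chi)\le\int_0^1(m'^2+K'\omega m^2)\,dt,
\qquad m\in C_c^\infty(0,1).
\]
Choose $\alpha>1$ with $2\alpha(\alpha-1)=3K'$. The functions
$m_k=s^{k-1}(1-s^2)^\alpha$, $k=1,2$, lie in the closure of $C_c^\infty(0,1)$
for the form on the right, and they have opposite parity. Differentiating in
$t$, we find
\[
-m_k''=\Bigl(\frac{8(2k-1)\alpha}{1-s^2}-\frac{24K's^2}{(1-s^2)^2}\Bigr)m_k.
\]
A ratio of Beta integrals shows that the mean of $(1-s^2)^{-1}$ with respect
to $m_k^2\,dt$ is $1+(2k-1)/(4\alpha)$. Therefore, by \eqref{eq:omega},
\[
\ell^2\lambda_k(T)\le8K'+8(2k-1)\alpha+2(2k-1)^2,\qquad k=1,2.
\]
Since $8\alpha\le8+\sqrt{96K'}\le8+\sqrt{96K}+10\sigma$, both upper bounds
follow.

\emph{Lower bounds.} For $c>0$, the first two eigenvalues of
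$-c\,d^2/dt^2+96K(t-\frac12)^2$ on $\R$ are $\sqrt{96Kc}$ and $3\sqrt{96Kc}$.
Since $\ell^2\norm{\nabla_yu}^2\ge K\omega\norm u^2$, the case $c=1$ and
\eqref{eq:omega} give the lower bound in \eqref{eq:join1}.

For \eqref{eq:join2}, split $u\in C_c^\infty(T)$ into its sectional mean and a
fluctuation,
\[
m=\ip u\chi,\qquad w=u-m\chi.
\]
Since $J\le8K$ and $\omega\ge8$, we have
$K(\omega-8)+J\ge J\omega/8\ge J\omega/16+J/2$. Thus
\[
\ell^2\norm{\nabla_yu}^2-8K\norm u^2
\ge K(\omega-8)m^2+\Bigl(\frac{J\omega}{16}+\frac J2\Bigr)\norm w^2.
\]
By \eqref{eq:chi}, $m'=\ip{\partial_tu}\chi+\ip w{\partial_t\chi}$, and the
Cauchy--Schwarz inequality gives
\[
m'^2\le\theta\Bigl(\norm{\partial_tu}^2+\frac{J\omega}{16}\norm w^2\Bigr).
\]
Adding these estimates, we obtain
\[
\mathcal Q(u)-8K\int_0^1\norm u^2
\ge\int_0^1\Bigl(\frac{m'^2}\theta+96K\bigl(t-\tfrac12\bigr)^2m^2
+\frac J2\norm w^2\Bigr)\,dt.
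\]
Every two-dimensional subspace of $C_c^\infty(T)$ contains a nonzero $u$ for
which $m$ is orthogonal to the ground state of the oscillator with
$c=1/\theta$. As $\norm u^2=m^2+\norm w^2$, the min-max principle finishes
the proof.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems~\ref{thm:main} and~\ref{thm:collapse}}{Proofs of the main theorems}}\label{sec:proof}

We first apply the flux inequality to the regular simplex, and then feed the
resulting gap bound into the transverse estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The regular simplex.} The Payne--P\'olya--Weinberger inequality
$\gamma(\Omega)\le4\lambda_1(\Omega)/n$ \cite{PPW56,Tho69} and \eqref{eq:Ln}
give the upper bound in \eqref{eq:regular}. For $n\le3$ the lower bound
follows from \eqref{eq:AC}, so assume $n\ge4$ and write
$\varphi=\phi_{\Sigma_n}$. Integration by parts and \eqref{eq:moments} yield
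\[
\sigma_{\Sigma_n}(0)^2=\int(x\cdot\nabla\varphi)^2-\frac{n^2}4
\le\int|x|^2|\nabla\varphi|^2-\frac{n^2}4
=L_n\int|x|^2\varphi^2+n-\frac{n^2}4\le\frac{L_n}{2N}.
\]
The vector $\int(x\cdot\nabla\varphi+\frac n2\varphi)\nabla\varphi$ vanishes by
symmetry. Hence, by \eqref{eq:isotropy},
\[
\sigma_{\Sigma_n}(v_0)^2=\sigma_{\Sigma_n}(0)^2+\frac{L_n}n|v_0|^2\le\frac{L_n}N.
\]
Proposition~\ref{prop:flux} with $e=\nu_0$ and \eqref{eq:Ln} now give
\[
\gamma(\Sigma_n)\ge\sqrt{2NL_n}\ge2nN.
\]

\emph{The construction.} Let $n\ge3$, $q=\lfloor n/2\rfloor$ and $p=n-1-q$,
so that $1\le p\le q$. For $0<\eps<1$, set
\[
A=\eps\sqrt{L_p/L_q}\;\Sigma_p,\qquad B=\eps\,\Sigma_q,\qquad
\ell^2=1-r_A^2-r_B^2,
\]
where $r_A$ and $r_B$ are the circumradii. Denote the join \eqref{eq:join} by
$T_{n,\eps}$. Since $L_p\le L_q$, the edges of $A$ and $B$ have length at most
$\eps$, and
\[
1-\eps^2\le\ell^2\le1.
\]
All other edges of $T_{n,\eps}$ have length $1$, so its diameter is $1$. By
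\eqref{eq:regular} and \eqref{eq:Ln}, Proposition~\ref{prop:transverse}
applies with
\begin{equation}\label{eq:parameters}
\Lambda=\frac{L_q}{\eps^2},\qquad \Gamma=\frac{2p(p+1)}{\eps^2}.
\end{equation}
For $k\in\{p,q\}$ we have $k+\frac13\le N/2$. Lemmas~\ref{lem:regular}
and~\ref{lem:shear} therefore give
\[
L_q\le\frac9{16}N^3,\qquad
\sigma_{\Sigma_k}(0)^3\le4\sqrt2\cdot\frac92\Bigl(k+\frac13\Bigr)^3\frac{7.1}{k+1}
\le46N^2.
\]
By scale invariance, $\sigma\le3.6\,N^{2/3}$.

\emph{Comparison.} Define $T_n=T_{n,\eps}$ with $\eps^2=1/2$. Then
$\ell^2\ge1/2$, and \eqref{eq:join1} and \eqref{eq:join2} imply
\[
\xi(T_n)\le\frac{2\sqrt{96\Lambda}}\ell+\frac R{\ell^2}
\le16\sqrt{6L_q}+16\sigma^2+60\sigma+84.
\]
If $n\ge2000$, then $N^{1/2}>44.7$ and $N^{2/3}>158.7$, so
\[
\xi(T_n)\le30N^{3/2}+210N^{4/3}<1.995\,N^2<2nN\le\xi(\Sigma_n).
\]
This also proves the upper bound in \eqref{eq:join-order}.

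As $n\to\infty$, we have $K\asymp n^3$, $J\asymp n^2$ and
$\sigma^2=O(n^{4/3})$. Hence $\theta\to1$, $R=o(\sqrt K)$ and
$J/\sqrt K\to\infty$. Proposition~\ref{prop:transverse} then gives
\[
\xi(T_n)=(1+o(1))\frac{2\sqrt{96\Lambda}}\ell
\ge(8\sqrt3-o(1))\,n^{3/2},
\]
where we used $\ell\le1$ and $\Lambda=2L_q\ge4q^3$. Since $8\sqrt3>13$, the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Scale $T$ so that $D=1$, and write $\lambda_1=\lambda_1(T)$. Let $e$ be the
vector from Proposition~\ref{prop:flux}. We have
$e=\sum_i(e\cdot\nabla\beta_i)v_i$, and the coefficients sum to zero. Thus $e$
equals $\frac12\sum_i|e\cdot\nabla\beta_i|$ times a difference of two points
of $\overline T$. By \eqref{eq:inradius},
\[
1\le\frac12\sum_i|\nabla\beta_i|\,|e\cdot\nu_i|
\le\frac1{2r}\max_i|e\cdot\nu_i|.
\]
Since $\varrho_T(v_i)\le1$, Lemma~\ref{lem:shear} gives
$\sigma_T(v_i)\le2^{5/6}\lambda_1^{1/3}$. Substituting both bounds in
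\eqref{eq:flux-ineq}, we obtain
\[
\gamma(T)\ge2^{2/3}\,r\,\lambda_1^{2/3}.
\]
The Hersch--Protter inequality \cite{Pro81} states that
$\lambda_1\ge\pi^2/(4r^2)$ for convex domains. Consequently,
\[
\gamma(T)\ge2^{-1/3}\pi\,\lambda_1^{1/6}\ge2\lambda_1^{1/6}\ge2r^{-1/3}.
\]

Let $\mathbb B$ be the unit ball. Then $\lambda_1(\mathbb B)\ge n^2/4$ by the
uncertainty principle, and $|\mathbb B|^{2/n}\ge4/n$ because $\mathbb B$
contains a cube of side $2/\sqrt n$. Also $|T|\le1/n!$ by Hadamard's
inequality. The Faber--Krahn inequality gives
\[
\lambda_1\ge\lambda_1(\mathbb B)\Bigl(\frac{|\mathbb B|}{|T|}\Bigr)^{2/n}
\ge n\,(n!)^{2/n}\ge\frac{n^3}9,
\]
and therefore $2\lambda_1^{1/6}\ge\sqrt n$.

Finally, the inradius stays bounded below along a minimizing sequence of
simplices of unit diameter. After translations, a subsequence converges to a
nondegenerate simplex. The eigenvalues depend continuously on the vertices,
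so this simplex is a minimizer.
\end{proof}

\appendix
\section{The rate of divergence under collapse}\label{sec:app}

The simplices $T_{n,\eps}$ collapse to a segment as $\eps\to0$. Their gap
diverges more slowly than the rate $\eps^{-4/3}$ that holds for a simplex
flattening onto a fixed base.

\begin{proposition}
Fix $n\ge3$ and let $q=\lfloor n/2\rfloor$. As $\eps\to0$,
\[
\eps\,\xi(T_{n,\eps})\longrightarrow8\sqrt{6L_q},\qquad
\frac{\xi(T_{n,\eps})}{\lambda_1(T_{n,\eps})^{1/2}}\longrightarrow4\sqrt3.
\]
In particular, no inequality $\xi(T)\ge c_n(\lambda_1(T)D^2)^a$ with $c_n>0$
and $a>1/2$ holds for all $n$-simplices.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:transverse} with the parameters
\eqref{eq:parameters}. The numbers $\sigma$ and $R$ do not depend on $\eps$.
As $\eps\to0$, we have $\ell\to1$, $\eps^2K\to L_q$ and
$\eps^2J\to2p(p+1)$. Hence $\theta\to1$ and $J/\sqrt K\to\infty$. It follows
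from \eqref{eq:join1} and \eqref{eq:join2} that
\[
\eps^2\lambda_1(T_{n,\eps})\to8L_q,\qquad
\eps\,\gamma(T_{n,\eps})\to2\sqrt{96L_q}.
\]
Since $T_{n,\eps}$ has unit diameter, both limits follow.
\end{proof}

\end{document}
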